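\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincorollary}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\QP}{\mathbb{QP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\title[Manifolds with singly generated rational cohomology]{Existence and symmetry of manifolds with singly generated rational cohomology}
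\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every even $k$ and all but finitely many $n$, we decide whether $\Q[x]/(x^{n+1})$ with $\deg x=k$ is the rational cohomology of a simply connected, closed, smooth manifold. For $k\le 12$ we decide this for all $n$. In particular, rational octonionic projective spaces exist in every dimension $8n$. We also show that these manifolds have symmetry rank at most four when $n$ is even and $k\geq 6$.
\end{abstract}

\maketitle

Let $k$ be even. A $\QP^n_k$ is a closed, simply connected, smooth manifold with rational cohomology ring $\Q[x]/(x^{n+1})$, where $x$ has degree $k$. The compact rank one symmetric spaces realize the \emph{standard} parameters, namely $n=1$, $k\in\{2,4\}$, and $(n,k)=(2,8)$. With integer coefficients no other parameters occur. With rational coefficients others do, and DeVito and Kennard \cite{DK} point to two problems. The first is to classify the pairs $(n,k)$ for which a $\QP^n_k$ exists. The second is to find highly symmetric models with non-standard parameters.

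When $n$ is odd, a $\QP^n_k$ always exists by the rational surgery theorem of Barge and Sullivan. When $n$ is even, the signature is $\pm1$, and existence depends on a Diophantine system whose coefficients involve Bernoulli numbers. Su \cite{Su} solved this system for $n=2$ in dimension $32$. Kennard and Su \cite{KS}, and independently Kreck and Zagier (see \cite{KS}), solved it in dimensions $128$ and $256$. To our knowledge, all previously known non-standard examples with $n$ even lie in these three dimensions. Our main theorem settles the existence problem for every $k$, up to finitely many values of $n$.

Let $w(k)$ be the least number of ones in the binary expansion of a positive multiple of $k$, and set
\[
g(k)=\begin{cases}2^{w(k)-1}&\text{if }k\equiv0\bmod 4,\\ 2^{w(k)}&\text{if }k\equiv 2\bmod 4.\end{cases}
\]

\begin{main}\label{thm:A}
Let $k$ be even. If a $\QP^n_k$ exists, then $n$ is odd or divisible by $g(k)$. Conversely, a $\QP^n_k$ exists for all odd $n$ and for all but finitely many multiples $n$ of $g(k)$.
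\end{main}

For example, $w(28)=3$, so for large $n$ a $\QP^n_{28}$ exists exactly when $n\not\equiv2\bmod4$. If $k$ is a power of two, then a $\QP^n_k$ exists for all large $n$. Kennard and Su asked whether every power of two occurs as the degree $k$, and Theorem \ref{thm:A} shows that every even $k$ occurs with infinitely many even $n$.

Exceptions in Theorem \ref{thm:A} do occur. For instance, there is no $\QP^2_{32}$ (see \cite{FS}). We do not determine the exceptional set in general, and in particular we do not decide whether rational projective planes exist in infinitely many dimensions. For small $k$, however, the method gives the complete list.

\begin{main}\label{thm:B}
A $\QP^n_8$ and a $\QP^n_{16}$ exist for every $n$. For $k\in\{12,20\}$, a $\QP^n_k$ exists if and only if $n\ne2$. For $k\in\{6,10\}$, a $\QP^n_k$ exists if and only if $n$ is odd or $n\in\{8,12,16,20,\dots\}$.
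\end{main}

The case $k=8$ is the existence problem for rational octonionic projective spaces, raised by Fowler and Su \cite{FS}. The even values previously known were $n\in\{2,4,16,32\}$ (see \cite{KS}).

We turn to the second problem. A $\QP^n_k$ with non-standard parameters is not a homogeneous space or a biquotient (see Kapovitch--Ziller \cite{KZ} and Totaro \cite{To}), and it has no action of cohomogeneity one (see \cite{DK}). The next result shows that the manifolds with $n$ even produced above are far from having such structures.

\begin{main}\label{thm:C}
Suppose a torus of rank $r\ge5$ acts smoothly and effectively on a $\QP^n_k$ with $n\geq2$ and $k\ge6$. Then the fixed point set is connected, $r\le \frac k2-1$, and all rational Pontryagin classes vanish. In particular, $n$ is odd.
\end{main}

\begin{maincorollary}\label{cor:D}
If $n$ is even and $k\geq 6$, then a compact Lie group acting smoothly and effectively on a $\QP^n_k$ has rank at most $4$, and hence dimension at most $52$.
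\end{maincorollary}

Both bounds are attained by $\mathsf F_4$ acting on the Cayley plane. The cohomological study of torus actions on such spaces goes back to Hsiang \cite{Hs} and Chang--Skjelbred \cite{CS}. The idea of controlling the fixed point set of a torus of large rank by theorems of Sylvester--Gallai type is due to Skjelbred \cite{Sk}. The point of Theorem \ref{thm:C} is the conclusion about Pontryagin classes. For circle actions in the case $n=2$, see the preprint of Dong and Wang \cite{DW}, which we do not use.

A few words about the proofs. Earlier existence results came from solving the Diophantine system in one dimension at a time. We show that it satisfies a local-global principle and then work one prime at a time. The number $g(k)$ comes from the prime two, where we compute the $L$-class with the Artin--Hasse exponential. At an odd prime $p$, the danger is that $p$ divides too many Bernoulli numbers. For a fixed $p$ and large $n$, we overcome this with the Ferrero--Washington theorem. For all large $p$ at once, we prove that the indices $j$ for which $p$ divides the relevant Bernoulli number cannot fill a long interval, and we combine this with Weil's bound for character sums.

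Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:local} proves the local-global principle. Sections \ref{sec:two} and \ref{sec:odd} treat the prime two and the odd primes. Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C} are proved in Sections \ref{sec:A}, \ref{sec:B}, and \ref{sec:C}. The last section is independent of the others.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Write $v_p$ for the $p$-adic valuation, $\wt(r)$ for the number of ones in the binary expansion of $r$, and $[y^m]c$ for the coefficient of $y^m$ in a power series $c$.

The spaces $\CP^n$ and $\HP^n$ prove Theorem \ref{thm:A} for $k\le4$. In Sections \ref{sec:local}--\ref{sec:B} we assume that $k\geq6$ and $n$ are even, and we define integers $e\geq2$ and $m\geq 1$ by
\[
4e=\operatorname{lcm}(4,k),\qquad kn=4em.
\]
Let $y=x$ if $4\mid k$, and let $y=x^2$ otherwise. Then $y$ has degree $4e$, its powers span the part of $\Q[x]/(x^{n+1})$ in degrees divisible by four, and $y^m=x^n$. The integers $k$ and $e$ have the same odd part, so $w(k)=w(e)$. Hence $g(k)\mid n$ if and only if $2^{w(e)-1}\mid m$.

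\subsection{Rational surgery}
We need the following special case of the realization theorem of \cite{Ba,Sul} (see also \cite{Su,FS}).

\begin{theorem}[Barge, Sullivan]\label{thm:BS}
Let $k$ be even and $kn\ge5$. If $n$ is odd, then a $\QP^n_k$ exists. If $n$ is even, then a $\QP^n_k$ exists if and only if there are classes $p_r\in\Q[x]/(x^{n+1})$ of degree $4r$ and a linear functional $\langle\,\cdot\,\rangle$, supported in the top degree, such that
\begin{enumerate}
\item $\langle x^n\rangle$ is the square of a non-zero rational number,
\item the total Hirzebruch class $L=L(p_1,p_2,\dots)$ satisfies $\langle L\rangle=1$, and
\item the numbers $\langle p_{r_1}\cdots p_{r_s}\rangle$ are the Pontryagin numbers of a closed, oriented, smooth manifold.
\end{enumerate}
\end{theorem}

Write formally $\sum p_r=\prod_i(1+z_i^2)$. The third condition is made explicit in \cite{St}. We use the form stated in \cite[Section 1]{KS}.

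\begin{theorem}[Stong]\label{thm:Stong}
Condition (3) holds if and only if the numbers $\langle p_{r_1}\cdots p_{r_s}\rangle$ are integers and $\langle uL\rangle\in\Z[\frac12]$ for every integer polynomial $u$ in the elementary symmetric functions of the variables $2\cosh z_i-2$.
\end{theorem}

\subsection{Bernoulli numbers}\label{sec:Bernoulli}
Set $\ph_r=\sum_i2z_i^{2r}/(2r)!$. The Taylor series of $\log(z/\tanh z)$ gives
\begin{equation}\label{eq:beta}
\log L=\sum_{r\ge1}\beta_r\ph_r,\qquad \beta_r=2^{2r}(2^{2r-1}-1)\frac{B_{2r}}{2r}\neq 0.
\end{equation}
Let $p$ be an odd prime. By the theorems of von Staudt--Clausen and Kummer, $\beta_r\in\Z_p$ if $p-1\nmid2r$, and $v_p(\beta_r)=-1-v_p(r)$ if $p-1\mid2r$. Whether $p$ divides the numerator of $B_{2r}/2r$ depends only on the class of $2r$ modulo $p-1$. The number of classes for which it does is the \emph{index of irregularity} of $p$, and $p$ is \emph{regular} if this index is zero.

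Let $\Gamma=1+p\Z_p$. A measure on $\Gamma$ is a bounded, finitely additive function on its compact open subsets. The next theorem is contained in \cite[Theorems 5.11, 7.10, and 7.15]{Wa}. The non-vanishing modulo $p$ is the theorem of Ferrero and Washington \cite{FW}.

\begin{theorem}[Kubota--Leopoldt, Iwasawa, Ferrero--Washington]\label{thm:FW}
Consider the function $r\mapsto(1-p^{2r-1})B_{2r}/2r$ on the positive integers with $2r\equiv\kappa\bmod(p-1)$, where $\kappa$ is a fixed even residue class.
\begin{enumerate}
\item If $\kappa=0$, it is continuous for the $p$-adic topology.
\item If $\kappa\ne0$, it equals $\int_\Gamma\gamma^{2r}\,d\nu_0(\gamma)$ for a $\Z_p$-valued measure $\nu_0$ that is non-zero modulo $p$.
\end{enumerate}
\end{theorem}

Both statements remain true for the function $(1-p^{2r-1})\beta_r$. This is clear for the first. For the second, write a unit $a\in\Z_p^\times$ as $\omega(a)\bar a$ with $\omega(a)^{p-1}=1$ and $\bar a\in\Gamma$. The factor $2^{2r}(2^{2r-1}-1)$ is the integral of $\gamma^{2r}$ against a combination, with unit coefficients, of the point masses at $\bar2$ and $\bar 4\neq\bar2$. The product corresponds to the convolution of measures, and the convolution ring of $\F_p$-valued measures is the integral domain $\F_p[[T]]$.

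\section{A local-global principle}\label{sec:local}

A choice of the data in Theorem \ref{thm:BS} is the same as a choice of rational numbers $\mu$ and $\sigma_1,\dots,\sigma_m$, where
\[
\langle y^m\rangle=\mu,\qquad \ph_{je}=\sigma_jy^j,\qquad \ph_r=0\ \text{ for }e\nmid r.
\]
The total Pontryagin class is then $1+c_1y+\dots+c_my^m$, where the $c_j$ and the $\sigma_j$ determine each other by polynomial formulas. Define polynomials
\[
f_i(\ell_1,\dots,\ell_i)=[y^i]\exp\Big(\sum_{j\geq1}\ell_jy^j\Big).
\]
If $\ell_j$ has weight $j$, then $f_i$ is homogeneous of weight $i$. By \eqref{eq:beta}, the signature equation is
\begin{equation}\label{eq:sig}
\mu f_m(\beta_e\sigma_1,\beta_{2e}\sigma_2,\dots,\beta_{me}\sigma_m)=1.
\end{equation}

We encode Stong's conditions in a generating function. Let $\cO_p$ be the ring of all formal, possibly infinite, $\Z_p$-linear combinations of monomials in variables $t_1,t_2,\dots$. The supremum of the $p$-adic absolute values of the coefficients is a complete norm on $\cO_p[\frac1p]$, and $\cO_p$ is open and closed in this space. Put
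\[
P_a=\sum_st_s^a,\qquad X_j=\beta_{je}+\sum_{a\ge1}a^{2je-1}P_a\in\cO_p[\tfrac1p].
\]
Expanding the logarithm of $(1-t)^2/(1-2t\cosh z+t^2)$, we find
\[
\exp\Big(\sum_j\sigma_jX_jy^j\Big)=L\cdot\prod_{s}\prod_i\Big(1-\frac{t_s}{(1-t_s)^2}(2\cosh z_i-2)\Big)^{-1}.
\]
The substitution $t\mapsto t/(1-t)^2$ is invertible over $\Z$, and the complete and the elementary symmetric functions generate the same ring. Hence the coefficients of the double product span, over $\Z$, exactly the classes $u$ in Theorem \ref{thm:Stong}. This explains the following definition.

\begin{definition}\label{def:solvable}
The pair $(e,m)$ is \emph{solvable at $p$} if there are a non-zero square $\mu\in\Q_p$ and $\sigma_1,\dots,\sigma_m\in\Q_p$ that satisfy \eqref{eq:sig} and the following integrality condition.
\begin{itemize}
\item For $p=2$: $\mu c_{j_1}\cdots c_{j_s}\in\Z_2$ whenever $j_1+\dots+j_s=m$.
\item For $p$ odd: $\mu f_m(\sigma_1X_1,\dots,\sigma_mX_m)\in\cO_p$.
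\end{itemize}
\end{definition}

Note that the constant term of $\mu f_m(\sigma_1X_1,\dots,\sigma_mX_m)$ is the left side of \eqref{eq:sig}.

\begin{proposition}\label{pro:localglobal}
A $\QP^n_k$ exists if and only if $(e,m)$ is solvable at every prime.
\end{proposition}

\begin{proof}
By Theorems \ref{thm:BS} and \ref{thm:Stong}, a $\QP^n_k$ exists if and only if there are a non-zero rational square $\mu$ and rational $\sigma_j$ that satisfy Definition \ref{def:solvable} at all primes simultaneously. So the condition is necessary.

For the converse, note that $f_m=\ell_m+f_m(\ell_1,\dots,\ell_{m-1},0)$. Thus \eqref{eq:sig} reads
\begin{equation}\label{eq:solve}
\beta_{me}\,\mu\sigma_m=1-\mu f_m(\beta_e\sigma_1,\dots,\beta_{(m-1)e}\sigma_{m-1},0).
\end{equation}
Let $\Sigma$ be the finite set consisting of $2$, the primes $p\le m$, and the primes at which one of $\beta_e,\dots,\beta_{me}$ is not a unit. By the Chinese remainder theorem, there are rational numbers $\rho\neq0,\sigma_1,\dots,\sigma_{m-1}$ that are integral outside $\Sigma$ and such that, at each $p\in\Sigma$, the tuple $(\rho^2,\sigma_1,\dots,\sigma_{m-1})$ is as close as we like to the corresponding part of a local solution. Set $\mu=\rho^2$ and define $\sigma_m$ by \eqref{eq:solve}.

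At $p\in\Sigma$ the integrality condition holds because it is open. At $p\notin\Sigma$ it holds because $\mu$, $\sigma_1,\dots,\sigma_{m-1}$, $\mu\sigma_m$, the series $X_1,\dots,X_m$, and the coefficients of $f_m$ are all $p$-integral.
\end{proof}

The requirement that $\mu$ be a square can often be met by letting $\mu$ tend to zero.

\begin{lemma}\label{lem:limit}
Let $p$ be odd, and let $\Phi\in\Q_p[Z_1,\dots,Z_m]$ be a coefficientwise limit of polynomials of the form
\begin{equation}\label{eq:limit}
\sum_{0\le i<m/2}\tau_i\,f_i(\lambda_1Z_1,\dots,\lambda_iZ_i)\,Z_{m-i},\qquad\tau_i,\lambda_j\in\Q_p.
\end{equation}
If $\Phi(X_1,\dots,X_m)$ lies in $\cO_p$ and its constant term is a unit, then $(e,m)$ is solvable at $p$.
\end{lemma}

\begin{proof}
The hypothesis on $\Phi(X)$ is open, so we may assume $\Phi$ has the form \eqref{eq:limit}. After scaling the $\tau_i$, the constant term is $1$. Set $\sigma_j=\lambda_j$ for $j<m/2$ and $\sigma_{m-i}=\tau_i/\mu$ for $i<m/2$. If $m$ is even, set $\sigma_{m/2}=0$. A partition of $m$ has at most one part larger than $m/2$, so $\mu f_m(\sigma_1X_1,\dots,\sigma_mX_m)$ tends to $\Phi(X)$ as $\mu\to0$. For a small non-zero square $\mu$, it therefore lies in $\cO_p$ and has constant term in $1+p\Z_p$. This constant term is the square of a unit, and we divide $\mu$ by it, keeping the $\sigma_j$ fixed.
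\end{proof}

\section{The prime two}\label{sec:two}

Call a positive integer \emph{admissible} if it has the form $s\,2^{\wt(se)-1}$ with $s\geq1$. Let $S$ be the set of all finite sums of admissible integers, including zero. The main result of this section is the following.

\begin{proposition}\label{pro:two}
\begin{enumerate}
\item If $(e,m)$ is solvable at $2$, then $m\in S$.
\item If $m=\alpha+m'$, where $\alpha>m/2$ is admissible and $m'\in S$, then $(e,m)$ is solvable at $2$.
\end{enumerate}
\end{proposition}

For $m=2$, the first part says that $\wt(e)\le2$, which is \cite[Theorem A]{FS}.

For a series $c=1+\sum c_jy^j$, let $L(c)$ be the total $L$-class determined by the total Pontryagin class $c$. Then $L(cc')=L(c)L(c')$. Since $z/\tanh z$ has $2$-integral coefficients, $[y^j]L(c)$ is a polynomial of weight $j$ in $c_1,\dots,c_j$ with $2$-integral coefficients. By \eqref{eq:beta} and Newton's formula,
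\begin{equation}\label{eq:eta}
[y^j]\log L(c)=\eta_j\cdot[y^j]\log c,\qquad \eta_j=\frac{(-1)^{je-1}\beta_{je}}{(2je-1)!}.
\end{equation}
As observed in \cite{FS}, the formulas $v_2(B_{2r})=-1$ and $v_2((2r)!)=2r-\wt(r)$ give $v_2(\eta_j)=\wt(je)-1$.

We use Dwork's lemma (see \cite[Section 17.6]{Ha}): for $a_j\in\Z_2$, the series $\exp(\sum a_jy^j/j)$ has coefficients in $\Z_2$ if and only if $a_{2j}\equiv a_j\bmod2^{v_2(2j)}$ for all $j$. In particular, the Artin--Hasse series $E(y)=\exp(\sum_{i\geq0}y^{2^i}/2^i)=1+y+\cdots$ has coefficients in $\Z_2$. Recall also that elements of $1+y\Z_2[[y]]$ can be raised to powers in $\Z_2$.

\begin{lemma}\label{lem:AH}
Let $s\geq1$ and $\alpha=s\,2^{\wt(se)-1}$. Then $L(E(y^s))\equiv E(y^\alpha)^{u}\bmod2$ for some unit $u\in\Z_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:eta}, $L(E(y^s))=\exp(\sum_i\eta_{s2^i}\,y^{s2^i}/2^i)$. This is an integral series in $y^s$, so Dwork's lemma shows that $\eta_{s2^i}$ converges to some $\theta\in\Z_2$ and that $\eta_{s2^i}\equiv\theta\bmod2^{i+1}$. Hence $L(E(y^s))=E(y^s)^\theta\exp(2h)$ with $h\in y\Z_2[[y]]$. We have $\exp(2h)\equiv1\bmod2$, because $2^i/i!$ is even for $i\geq1$. Finally, $v_2(\theta)=\wt(se)-1$, and $E(y^s)^{2^b}\equiv E(y^{s2^b})\bmod2$ for all $b\geq0$.
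\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:two}]
Write $1+y=\prod_{s\geq1}E(y^s)^{a_s}$ with $a_s\in\Z_2$. By Lemma \ref{lem:AH}, only exponents in $S$ occur in the reduction of $L(1+y)$ modulo two. By multiplicativity, the same holds for $L\big(\prod_{i=1}^m(1+b_iy)\big)$, where the $b_i$ are indeterminates. If $m\notin S$, it follows that all coefficients of $[y^m]L(c)$, as a polynomial in $c_1,\dots,c_m$, are even. The integrality condition then makes the left side of \eqref{eq:sig} even. This proves (1).

For (2), let $\mathcal G$ be the image under $L$ of the group $1+y\Z_2[[y]]$. By Lemma \ref{lem:AH}, for each admissible $\alpha'$ there is an element $G_{\alpha'}\in\mathcal G$ congruent to $E(y^{\alpha'})$ modulo two. Write $m'=\sum\alpha_i$ with each $\alpha_i$ admissible. The product $\prod(G_{\alpha_i}-1)$ has an odd coefficient at $y^{m'}$, and it is an integer linear combination of elements of $\mathcal G$. Hence $[y^{m'}]H$ is odd for some $H\in\mathcal G$.

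Now work modulo $y^{m+1}$. Since $2\alpha>m$, induction on $i\geq0$ gives
\[
G_\alpha^{2^i}\equiv1+2^iy^\alpha\bmod2^{i+1}.
\]
Multiplying $H$ by $G_\alpha^{2^i}$ therefore changes $[y^m]H$ by $2^i$ modulo $2^{i+1}$. It leaves $[y^{m'}]H$ odd, since $m'<\alpha$. Doing this as needed for $i=0,1,2$, we obtain an integral series $c$ with $[y^m]L(c)\equiv1\bmod8$. This number is the square of a unit, and we take $\mu$ to be its inverse.
\end{proof}

\section{Odd primes}\label{sec:odd}

Throughout this section $p$ is odd. Let $q$ be the least positive integer with $p-1\mid2qe$, so that $q\le(p-1)/2$, and let
\[
J=\{j\geq1: v_p(\beta_{je})\le0\}.
\]
By Section \ref{sec:Bernoulli}, $J$ contains the multiples of $q$, and $\beta_{je}\in\Z_p$ when $q\nmid j$. For $j\in J$, the series $X_j/\beta_{je}$ lies in $\cO_p$ and has constant term $1$. The main results are Corollary \ref{cor:large}, which treats large primes, and Proposition \ref{pro:fixed}, which treats a fixed prime. We start with the easy cases.

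\begin{lemma}\label{lem:easy}
The pair $(e,m)$ is solvable at $p$ in each of the following cases.
\begin{enumerate}
\item $m\in J$.
\item $1\in J$, and $J$ contains some $j$ with $m/2<j\le m$.
\item $p$ is regular and $m$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), apply Lemma \ref{lem:limit} to $Z_m/\beta_{me}$ and to $(Z_1/\beta_e)^{m-j}Z_j/\beta_{je}$, respectively. For (3), we may assume $m\notin J$. Since $p$ is regular, this means $2^{2me-1}\equiv1\bmod p$. Then $2$ is a square in $\Z_p$. Moreover $2^{me-1}\not\equiv1\bmod p$, so $m/2\in J$. Take $\mu=2$, $\sigma_{m/2}=1/\beta_{me/2}$, and $\sigma_j=0$ otherwise.
\end{proof}

\subsection{Large primes}

We show that a failure of solvability forces a long gap in $J$, and then that long gaps do not exist.

\begin{proposition}\label{pro:Weil}
Assume that $1\in J$ and that $i,i+1\in J$ for some $i<m$. Let $D$ be the largest element of $J\cap[1,m]$. If $(e,m)$ is not solvable at $p$, then $m<q$, $D\le m/2$, and $m/D\geq\sqrt p$.
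\end{proposition}

\begin{proof}
Lemma \ref{lem:easy} gives $D\le m/2$. It also gives $m<q$, since otherwise $(m/2,m]$ contains a multiple of $q$. In particular, $2m<p$.

Let $f$ be the polynomial over $\F_p$ obtained from $f_m$ by setting $\ell_j=0$ for $j\notin J$ and reducing modulo $p$. Then $f$ takes no non-zero square value on $\F_p$-points. Indeed, we could otherwise lift such a point to $\ell_j\in\Z_p$, still with $\ell_j=0$ for $j\notin J$, and take $\sigma_j=\ell_j/\beta_{je}$ and $\mu=1/f_m(\ell)$.

We claim that every irreducible factor $Q$ of $f$ that involves $\ell_D$ is simple. Write $\partial_j=\partial/\partial\ell_j$. The generating function gives $\partial_1\partial_if=\partial_{i+1}f$. Suppose $Q$ has multiplicity $\nu\geq2$. Reducing this identity modulo $Q^{\nu-1}$ and using $\nu<p$, we see that $Q$ divides $\partial_1Q\cdot\partial_iQ$. Hence one of these derivatives is zero. Now $f$ is homogeneous and contains the monomial $\ell_1^m$, so $Q$ contains a pure power of $\ell_1$ with exponent between $1$ and $m$. Thus $\partial_1Q\ne0$, and $Q$ does not involve $\ell_i$. It follows that $Q$ divides the leading coefficient of $f$ as a polynomial in $\ell_i$. That coefficient has weight less than $i$, and $i<D$. This contradiction proves the claim.

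As a polynomial in $\ell_D$, $f$ has degree $h=\lfloor m/D\rfloor$, and its leading coefficient $a$ has weight less than $D$. We claim that the other variables can be given values in $\F_p$ so that the resulting polynomial $f_*(\ell_D)$ has degree $h$ and is not a constant times a square. We use the fact that a non-zero polynomial of degree less than $p$ does not vanish at all $\F_p$-points. If $h$ is odd, any point with $a\neq0$ works. If $h$ is even, regard $a^{h-1}f$ as a monic polynomial in $Y=a\ell_D$ and complete the square:
\[
a^{h-1}f=G^2+R,\qquad G\text{ monic in $Y$ of degree }h/2,\qquad\deg_YR<h/2.
\]
This decomposition is unique, and it is compatible with specialization. By the first claim, $R\neq0$. The product of $a$ with a non-zero coefficient of $R$ has weight less than $m+hD\le2m<p$. Any point at which this product is non-zero works.

Let $\chi$ be the quadratic character of $\F_p$. Weil's bound \cite[Theorem 5.41]{LN} gives $|\sum_{\ell\in\F_p}\chi(f_*(\ell))|\le(h-1)\sqrt p$. At most $h$ terms of this sum are zero, and the others equal $-1$. Hence $p-h\le(h-1)\sqrt p$, which says that $h\geq\sqrt p$.
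\end{proof}

The next proof is a version modulo $p$ of the classical bound on the order of vanishing of an exponential polynomial. Let $\varphi$ denote Euler's function.

\begin{proposition}\label{pro:gap}
Suppose $p>(2e)^{\varphi(2e)}$ and $0\le D\le m<q$. If $J$ has no element in $(D,m]$, then $m+1<2^e(D+1)$.
\end{proposition}

\begin{proof}
Let $\zeta=\exp(\pi\sqrt{-1}/e)$ and $A=\Z_{(p)}[\zeta]$. In this proof, the \emph{coefficients} of a series $\sum a_sz^s/s!$ are the numbers $a_s$. Series with coefficients in $A$ form a ring that is stable under $\partial=d/dz$. Consider
\[
F(z)=\sum_{s=0}^{e-1}\frac{\zeta^sz}{\sinh\zeta^sz}=e-2e\sum_{j\geq1}(2^{2je-1}-1)B_{2je}\frac{z^{2je}}{(2je)!},\qquad\Delta(z)=\prod_{s=0}^{e-1}\sinh\zeta^sz.
\]
The coefficient of $F$ in degree $2je$ is a $\Z[\frac12]$-multiple of $\beta_{je}$. So it is $p$-integral for $j\le m$, and it is divisible by $p$ for $D<j\le m$. Let $T$ be the Taylor polynomial of $F$ of degree $2eD$. Then the coefficients of $G=T\Delta-F\Delta$ in degrees less than $2e(m+1)$ lie in $pA$.

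For $c\in\{-1,0,1\}^e$, set $\lambda_c=\sum c_s\zeta^s$. The series $T\Delta$ is a sum of terms $\pm2^{-e}T(z)\exp(\lambda_cz)$, one for each of the $2^e$ tuples $c$ with no zero entry. The series $F\Delta$ is an $A$-linear combination of terms $z\exp(\lambda_cz)$, one for each of the $e2^{e-1}$ tuples with exactly one zero entry. Hence $G$ has coefficients in $A$, and it is annihilated by
\[
\prod_{c\text{ with no zero}}(\partial-\lambda_c)^{2eD+1}\prod_{c\text{ with one zero}}(\partial-\lambda_c)^2.
\]
This operator is monic of order $2^e(2eD+e+1)\le2e\cdot2^e(D+1)$. Suppose that $2^e(D+1)\le m+1$. Then the resulting linear recurrence shows that all coefficients of $G$ lie in $pA$.

Let $\lambda=\sum\zeta^s$ correspond to $c=(1,\dots,1)$. For every other $c$, the algebraic integer $\lambda-\lambda_c$ is non-zero, because $1,\zeta,\dots,\zeta^{e-1}$ lie in an open half-plane. Its norm has absolute value at most $(2e)^{\varphi(2e)}<p$, so it is a unit in $A$. Apply to $G$ all factors of the operator with $c\neq(1,\dots,1)$, and multiply by $2^e\exp(-\lambda z)$. The result is the image of $T$ under a product of operators $\partial+\lambda-\lambda_c$, and it has coefficients in $pA$. These operators are invertible on the $A$-module of polynomials of degree at most $2eD$ with coefficients in $A$. So $T$ has coefficients in $pA$. This contradicts $T(0)=e<p$.
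\end{proof}

\begin{corollary}\label{cor:large}
Assume that $1\in J$ and that $i,i+1\in J$ for some $i<m$. If $p>\max\big((2e)^{\varphi(2e)},4^{e+1}\big)$, then $(e,m)$ is solvable at $p$.
\end{corollary}

\begin{proof}
Otherwise the two propositions give $\sqrt p\le m/D<2^e(D+1)/D\le2^{e+1}$.
\end{proof}

\subsection{A fixed prime}

For a given prime we cannot rule out that $J$ consists only of the multiples of $q$. The following argument works even then. We use the poles of the $\beta_{je}$ at these multiples to build the characteristic function of an open subset of $\Gamma$, and we integrate it against the measure in Theorem \ref{thm:FW}.

\begin{proposition}\label{pro:fixed}
For fixed $e$ and $p$, the pair $(e,m)$ is solvable at $p$ for all sufficiently large $m$.
\end{proposition}

\begin{proof}
It suffices to treat one residue class of $m$ modulo $q$, and by Lemma \ref{lem:easy} we may assume the class is non-zero. Let $\kappa\neq0$ be the class of $2me$ modulo $p-1$. Let $\nu_0$ be the measure from Section \ref{sec:Bernoulli} that represents $(1-p^{2r-1})\beta_r$ on this class. Choose a compact open set $U\subseteq\Gamma$ such that $\nu_0(U)$ is a unit. Define an $\cO_p$-valued measure by
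\[
\nu(U')=\nu_0(U')+\sum_{p\nmid a,\ \bar a\in U'}a^{-1}\omega(a)^\kappa P_a.
\]
Continuous functions $\Gamma\to\cO_p[\frac1p]$ can be integrated against $\nu$ by Riemann sums. From the definition of $X_j$,
\begin{equation}\label{eq:moment}
X_j\equiv\int_\Gamma\gamma^{2je}\,d\nu(\gamma)\bmod p^{2je-1}\cO_p\qquad\text{for }j\equiv m\bmod q.
\end{equation}
For $j$ a positive multiple of $q$, define $Y_j\colon\Gamma\to\cO_p[\frac1p]$ by $Y_j(\gamma)=\gamma^{-2je}X_j$. Let $\psi$ be the isometric ring endomorphism of $\cO_p[\frac1p]$ given by $t_s\mapsto t_s^p$. It acts pointwise on functions.

\smallskip\noindent\emph{Step 1. There is a polynomial $H$ over $\Q_p$ such that $H(Y_q,\psi Y_q,\dots,\psi^lY_q)$ takes values in $\cO_p$ and its constant term is congruent modulo $p$ to the characteristic function of $U$.}

Since $\psi u\equiv u^p\bmod p$, the usual operator $\delta u=(\psi u-u^p)/p$ preserves $\cO_p$. On constant terms it acts by $\delta c=(c-c^p)/p$. If $c,c'\in\Z_p$ and $v_p(c-c')=s\geq1$, then $v_p(\delta c-\delta c')=s-1$. So the residues of $c,\delta c,\dots,\delta^lc$ modulo $p$ determine $c$ modulo $p^{l+1}$.

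The function $b=Y_q-\beta_{qe}$ has constant term $c(\gamma)=(\gamma^{-2qe}-1)\beta_{qe}$. This lies in $\Z_p$, since $v_p(\beta_{qe})=-1-v_p(qe)$. Hence $b$ takes values in $\cO_p$. The map $c\colon\Gamma\to\Z_p$ is continuous and injective, so for some $l$ the class of $c(\gamma)$ modulo $p^{l+1}$ determines whether $\gamma\in U$. Every function $\F_p^{l+1}\to\F_p$ is a polynomial, so some integer polynomial in $b,\delta b,\dots,\delta^lb$ has the required properties. It is a polynomial over $\Q_p$ in $Y_q,\dots,\psi^lY_q$.

\smallskip
Fix an integer $h\geq\max(1,\deg H)$. Choose a sequence $q=j_1<j_2<\cdots$ of multiples of $q$ that is dense in $q\Z_p$ and satisfies $j_{s+1}>hj_s$.

\smallskip\noindent\emph{Step 2. There is a polynomial $K$ over $\Q_p$ of degree at most $h$, in finitely many of the variables $Z_{j_s}$, such that $K(Y)=K(Y_{j_1},Y_{j_2},\dots)$ has the two properties in Step 1.}

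Let $j'$ run through multiples of $q$ that tend to infinity and tend $p$-adically to $j$. Then $a^{2j'e-1}$ tends to $a^{2je-1}$ if $p\nmid a$ and to zero if $p\mid a$, uniformly in $a$. By Theorem \ref{thm:FW}, $\beta_{j'e}$ tends to $(1-p^{2je-1})\beta_{je}$. Since $\psi P_a=P_{pa}$, this says that
\[
Y_{j'}\longrightarrow Y_j-p^{2je-1}\psi Y_j\qquad\text{uniformly on }\Gamma.
\]
Hence the closed $\Q_p$-linear span of the $Y_{j_s}$ is stable under $\psi$, and so it contains every $\psi^iY_q$. Replace the arguments of $H$ by sufficiently close finite linear combinations of the $Y_{j_s}$. This changes its values only by elements of $p\cO_p$, and it defines $K$.

\smallskip
Write $K=\sum_I\tau_IZ^I$, and let $|I|$ be the weight of the monomial $Z^I$, where $Z_j$ has weight $j$. So far all choices depend only on the class of $m$. For $m>2\max|I|$, put
\[
\Phi=\sum_I\tau_IZ^IZ_{m-|I|}.
\]

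\noindent\emph{Step 3. Lemma \ref{lem:limit} applies to $\Phi$ when $m$ is large.}

Set $\lambda_{j_s}=p^{-N^s}$ for the variables that occur in $K$, and set $\lambda_j=0$ otherwise. Order monomials in these variables lexicographically, beginning with the exponent of the variable of largest weight. Because $j_{s+1}>hj_s$, a monomial of degree at most $h$ is the largest one of its weight. In particular, the monomials $Z^I$ of $K$ have distinct weights. As $N\to\infty$, the coefficient of the largest monomial in $f_{|I|}(\lambda_1Z_1,\lambda_2Z_2,\dots)$ dominates all the others $p$-adically. Dividing by this coefficient gives polynomials that converge to $Z^I$. So $\Phi$ is a limit of polynomials of the form \eqref{eq:limit}.

Each $|I|$ is a multiple of $q$. By \eqref{eq:moment}, for large $m$ we therefore have
\[
\Phi(X)\equiv\sum_I\tau_IX^I\int_\Gamma\gamma^{2(m-|I|)e}\,d\nu(\gamma)=\int_\Gamma\gamma^{2me}K(Y)(\gamma)\,d\nu(\gamma)\bmod p\cO_p.
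\]
By Step 2, the last integral lies in $\cO_p$. Since $\gamma\equiv1\bmod p$, its constant term is congruent to the unit $\nu_0(U)$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

By Section \ref{sec:prelim}, we may assume that $k\geq6$ and $n$ are even. Write $w=w(e)$. Every admissible integer is divisible by $2^{w-1}$. Taking $s=1$ gives an admissible power of two. Taking $s$ odd with $\wt(se)=w$ gives an admissible integer that is not divisible by $2^w$. Hence the greatest common divisor of $S$ is $2^{w-1}$, and $S$ contains all large multiples of this number.

If a $\QP^n_k$ exists, then $m\in S$ by Propositions \ref{pro:localglobal} and \ref{pro:two}. So $2^{w-1}\mid m$, that is, $g(k)\mid n$.

Conversely, let $m$ be a large multiple of $2^{w-1}$. The integers $2^b$ and $3\cdot2^b$ are admissible for all large $b$, and one of them, say $\alpha$, lies in $(m/2,3m/4]$. Then $m-\alpha$ is a large multiple of $2^{w-1}$, so it lies in $S$. By Proposition \ref{pro:two}, $(e,m)$ is solvable at $2$.

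Let $p>\max((2e)^{\varphi(2e)},4^{e+1})$ be a prime that divides the numerator of neither $\beta_e$ nor $\beta_{2e}$. By Corollary \ref{cor:large} with $i=1$, the pair $(e,m)$ is solvable at $p$ for every $m\geq2$. The remaining odd primes form a finite set that depends only on $e$. By Proposition \ref{pro:fixed}, $(e,m)$ is solvable at all of them once $m$ is large. The theorem now follows from Proposition \ref{pro:localglobal}. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Again we may assume $n$ is even. We have $e=2$ for $k=8$, $e=3$ for $k\in\{6,12\}$, $e=4$ for $k=16$, and $e=5$ for $k\in\{10,20\}$. Since $g(6)=g(10)=4$, Theorem \ref{thm:A} allows us to assume that $m$ is even.

By Proposition \ref{pro:localglobal}, existence depends only on $(e,m)$. For $m=2$ it is therefore equivalent to the existence of a rational projective plane of dimension $8e$. There is one in dimensions $16$ and $32$, and there is none in dimensions $24$ and $40$ (see \cite{Su,FS} or \cite[Theorem A]{KS}). It remains to show that $(e,m)$ is solvable at every prime when $m\geq4$ is even.

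Since $\wt(e)\le2$, the integers $2,4,8,\dots$ are admissible. Proposition \ref{pro:two} applies with $\alpha$ the largest power of two not exceeding $m$. This settles $p=2$, and Lemma \ref{lem:easy} settles the regular primes.

\begin{table}[ht]
\small
\begin{tabular}{|c|l||c|l|}
\hline
$r$& &$r$& \\ \hline
$2$&$7$&$9$&$43867\cdot131071$\\
$3$&$31$&$10$&$283\cdot617\cdot524287$\\
$4$&$127$&$12$&$47\cdot103\cdot178481\cdot2294797$\\
$5$&$7\cdot73$&$15$&$233\cdot1103\cdot1721\cdot2089\cdot1001259881$\\
$6$&$23\cdot89\cdot691$&$16$&$37\cdot683\cdot305065927\cdot2147483647$\\
$8$&$7\cdot31\cdot151\cdot3617$&$20$&$7\cdot79\cdot8191\cdot121369\cdot137616929\cdot1897170067619$\\ \hline
\end{tabular}
\medskip
\caption{The odd part of the numerator of $|\beta_r|$}\label{table:beta}
\end{table}

Let $p$ be irregular, so $p\geq37$. The primes $73$ and $127$ are regular, so Table \ref{table:beta} shows that $1\in J$. The table also shows that if $p$ divides the numerator of $\beta_{2e}$, then it divides the numerator of neither $\beta_{3e}$ nor $\beta_{4e}$. Hence $i,i+1\in J$ for $i=1$ or $i=3$. Corollary \ref{cor:large} now settles all $p>10^4$.

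Finally, suppose that $p<10^4$ and that $(e,m)$ is not solvable at $p$. In Proposition \ref{pro:Weil} we have $D\geq2$, so $m\geq2\sqrt{37}$ and hence $m\geq14$. The seven integers $j=m-6,\dots,m$ are then less than $q$ and lie outside $J$. The integers $j$ with $2^{2je-1}\equiv1\bmod p$ form at most one residue class modulo the order of $2$ in $\F_p^\times$, and this order is at least six. So for at least five of our seven values, $p$ divides the numerator of $B_{2je}/2je$. The numbers $2je$ are distinct modulo $p-1$, so the index of irregularity of $p$ is at least five. But primes below $10^4$ have index at most three (see \cite{Jo}). This contradiction completes the proof. \qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

In this section $M$ is a $\QP^n_{2d}$ with $n\geq2$ and $d\geq3$, and a torus $T$ of rank $r\geq5$ acts smoothly and effectively on $M$. Let $V=H^2(BT;\Q)$. We view $R=\Sym V=H^*(BT;\Q)$ as a ring of polynomials on the Lie algebra $\mathfrak t$. Linear factors of polynomials are considered up to scaling, that is, as points of the projective space of $V$.

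We use two facts about finite subsets of a real projective space. The first is the Sylvester--Gallai theorem: if every line through two points of such a set contains a third, then the set is collinear. The second is proved in \cite{EK}.

\begin{theorem}[Edelstein--Kelly]\label{thm:EK}
Consider a finite family of at least three pairwise disjoint, non-empty, finite sets in a real projective space. If no line meets exactly two of the sets, then their union lies in a projective subspace of dimension at most three.
\end{theorem}

\subsection{Equivariant cohomology}
Since $H^{\mathrm{odd}}(M;\Q)=0$, the generator lifts to $x\in H_T^{2d}(M;\Q)$, and $1,x,\dots,x^n$ is an $R$-basis of $H_T^*(M;\Q)$. For $\xi\in\mathfrak t\otimes\C$, let $M^\xi$ be the fixed point set of the smallest subtorus whose complexified Lie algebra contains $\xi$. By the localization theorem (see \cite{AP}), the restriction of $x$ to $M^\xi$, evaluated at $\xi$, generates $H^*(M^\xi;\C)$ as an ungraded algebra. This has three consequences. Each component of $M^\xi$ has rational cohomology generated by one element of even degree. The constant terms of $x$ on different components are different. On a component of positive dimension, the coefficient of the generator in $x$ is non-zero.

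Let $F_0,\dots,F_s$ be the components of $M^T$. If $\dim F_i>0$, let $y_i\in H^{2d_i}(F_i;\Q)$ be a generator. Write
\[
x|_{F_i}=a_i+D_iy_i+\cdots,\qquad a_i,D_i\in R,
\]
where $D_i$ is defined only if $\dim F_i>0$. The polynomials $a_i$ and $D_i$ have degrees $d$ and $d-d_i$. If no weight of the normal bundle of $F_i$ vanishes at $\xi$, then $F_i$ is a component of $M^\xi$. In that case $D_i(\xi)\neq0$ and $a_i(\xi)\neq a_j(\xi)$ for $j\neq i$. Hence $D_i$ and $a_i-a_j$ are non-zero multiples of products of weights at $F_i$.

\begin{lemma}\label{lem:local}
Let $u$ be a weight of the normal bundle of $F_i$, and let $N$ be the component containing $F_i$ of the fixed point set of the subtorus $T'$ with Lie algebra $\ker u$. Let $2d_u$ be the degree of the generator of $H^*(N;\Q)$.
\begin{enumerate}
\item $F_j\subseteq N$ if and only if $u\mid a_i-a_j$.
\item For distinct $F_j,F_l\subseteq N$, the quotients $(a_j-a_l)/u^{d_u}$ are polynomials, as are the quotients $D_j/u^{d_u-d_j}$ for $F_j\subseteq N$ of positive dimension. Modulo $u$, all of them are non-zero and proportional.
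\item $u$ divides $D_i$ or some $a_i-a_j$ with $j\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by taking a generic $\xi\in\ker u$. For (2), lift the generator of $H^*(N;\Q)$ to $y\in H^*_{T/T'}(N;\Q)$. Then $y|_{F_j}=b_ju^{d_u}+c_ju^{d_u-d_j}y_j+\cdots$ with $b_j,c_j\in\Q$. By localization on $N$, the $b_j$ are distinct and the $c_j$ are non-zero. We have $x|_N=P(y)$ for a polynomial $P$ over $R$, and $P'(0)\not\equiv0\bmod u$ by localization at a generic $\xi\in\ker u$. Since $a_j=P(b_ju^{d_u})$ and $D_j=c_ju^{d_u-d_j}P'(b_ju^{d_u})$, each quotient is congruent to a non-zero multiple of $P'(0)$.

For (3), suppose $N$ contains no other $F_j$. Then $\chi(N)=\chi(F_i)$ and $\dim N>\dim F_i$. So $\dim F_i>0$ and $d_u>d_i$, and $u$ divides $D_i$.
\end{proof}

\begin{lemma}\label{lem:SG}
Let $A$ be a product of linear forms that span $V$. Let $Q=\sum_{w\in V}c_w\exp(w)$ be a finite sum in which every non-zero $w$ with $c_w\neq0$ is a factor of $A$. If $Q$ vanishes on $\ker u$ for every factor $u$ of $A$, then $Q=0$.
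\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of projective points defined by the non-zero $w$ with $c_w\neq0$. Let $w$ be one of these forms, and let $u$ be a factor of $A$ not proportional to $w$. Distinct exponentials on $\ker u$ are linearly independent, so $c_{w'}\neq0$ for some $w'\neq w$ with $w'\equiv w\bmod u$. Thus the line through $u$ and $w$ contains a point of $\Sigma$ different from both. By the Sylvester--Gallai theorem, $\Sigma$ lies on a line. Choosing $u$ off this line shows that $\Sigma$ is empty. So $Q$ is constant, and hence zero.
\end{proof}

\subsection{The fixed point set is connected}
Suppose that $s\geq1$, and let $V_{ij}\subseteq V$ be the span of the factors of $a_i-a_j$. Applying Lemma \ref{lem:local}(2) to a factor of $a_0-a_1$ shows that the factors of $D_0$, if it is defined, lie in $V_{01}$. The weights at $F_0$ span $V$ because the action is effective. By Lemma \ref{lem:local}(3), it follows that $\sum_jV_{0j}=V$.

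\smallskip\noindent\emph{Step 1. If $a_i-a_j$ and $a_i-a_l$ are linearly independent, then $\dim(V_{ij}+V_{il})\le4$.}

Divide $a_i-a_j$, $a_j-a_l$, and $a_l-a_i$ by their greatest common divisor. We obtain pairwise coprime, non-constant products of linear forms $A$, $B$, and $C$ with $A+B+C=0$. If $u\mid A$ and $v\mid B$, then $C$ lies in the prime ideal $(u,v)$, so some factor of $C$ lies on the line through $u$ and $v$. By symmetry and Theorem \ref{thm:EK}, the factors of $ABC$ span a space $W$ of dimension at most four. If $u$ is a factor of the greatest common divisor, then $u$ divides $A-\lambda B$ for some $\lambda\in\Q$, by Lemma \ref{lem:local}(2). Since $A-\lambda B$ is a non-zero element of $\Sym W$, we get $u\in W$.

\smallskip\noindent\emph{Step 2. All differences $a_i-a_j$ are multiples of $A=a_1-a_0$.}

Suppose not, and put $W=V_{01}$. By Step 1, $\dim W\le4$, so $V_{0j}\not\subseteq W$ for some $j$. Applying Step 1 again gives $\dim W\le3$.

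For any such $j$, let $z\notin W$ be a factor of $B=a_j-a_0$. Since $B-A\equiv-A\not\equiv0\bmod z$, all factors of $B-A=a_j-a_1$ lie in $W+\Q z$. Hence $B$ and $B-A$ are polynomials in $z$ over $\Sym W$ with the same leading coefficient. This coefficient is constant. Otherwise it has a linear factor $u\in W$, which divides both $B$ and $B-A$. By Lemma \ref{lem:local}(2), $A/u^{d_u}$ and $B/u^{d_u}$ would be proportional modulo $u$, although only the second involves $z$. Thus $V_{0j}\subseteq W+\Q z$, and $B\equiv cz^d$ modulo $W$ with $c\neq0$.

Since $\dim V/W\geq2$, there are two such indices $j$ and $l$ whose forms $z$ and $z'$ are independent modulo $W$. Then $a_j-a_l\equiv cz^d-c'z'^d$ modulo $W$. For $d\geq3$ this binomial is not a product of real linear forms, a contradiction.

\smallskip\noindent\emph{Step 3. Every $F_i$ is a point.}

By Step 2, the factors of $A$ span $V$. For each factor $u$, the manifold $N$ in Lemma \ref{lem:local} contains all of $M^T$. Suppose that $\dim F_i>0$. Let $u_1,\dots,u_h$ be the distinct factors of $A$, and let $D'$ be the largest divisor of $D_i$ coprime to $A$. By Lemma \ref{lem:local}(2), $A/D_i$ is a constant multiple of $(u_1\cdots u_h)^{d_i}/D'$, and $D'$ is proportional to $\prod_{b\neq a}u_b^{d_i}$ modulo $u_a$ for each $a$. Hence a line through $u_a$ contains another $u_b$ if and only if it contains a factor of $D'$. This contradicts Theorem \ref{thm:EK}, applied to the singletons $\{u_a\}$ and the set of factors of $D'$.

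\smallskip\noindent\emph{Step 4. Conclusion.}

There are now $n+1$ fixed points, and all of their weights are factors of $A$ by Lemma \ref{lem:local}(3). For each factor $u$, the characters of the isotropy representations agree on $\ker u$, because $N$ is connected and contains all fixed points. By Lemma \ref{lem:SG}, these representations are isomorphic. So their equivariant Euler classes agree up to signs $\epsilon_i$.

After subtracting an element of $R$ from $x$ and relabeling, we have $a_i=b_iA$ with $b_0<\dots<b_n$. The integration formula, applied to $x^l$, gives $\sum\epsilon_ib_i^l=0$ for $0\le l<n$. Hence $\epsilon_i$ is proportional to $\prod_{j\neq i}(b_i-b_j)^{-1}$, and the signs alternate. The case $l=0$ shows that $n$ is odd. Since $n\geq2$, we may also take $l=1$, which gives $(b_1-b_0)+(b_3-b_2)+\dots+(b_n-b_{n-1})=0$. This is absurd, so $M^T=F_0$ is connected.

\subsection{The Pontryagin classes vanish}
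We may assume $a_0=0$. Since $\chi(F_0)=n+1$, we have $y_0^n\neq0$. By Lemma \ref{lem:local}(3), the weights at $F_0$ are factors of $D_0$. They span $V$, so $r\le\deg D_0\le d-1$.

Write the equivariant Chern character of $TM\otimes\C$ as $\sum_{l=0}^nQ_lx^l$, where the $Q_l$ are formal power series on $\mathfrak t$. Suppose that $Q_l\neq0$ for some $l\geq1$, and take the least such $l$. The coefficient of $y_0^l$ in the restriction to $F_0$ is then $Q_lD_0^l$. On the other hand, this restriction equals $\sum_w\exp(w)\ch(E_w)$, where the $E_w$ are the weight subbundles of $(TM\otimes\C)|_{F_0}$. Hence $Q_lD_0^l$ is an exponential sum as in Lemma \ref{lem:SG}, with $A=D_0$, and it vanishes on the kernel of every factor of $D_0$. So it is zero, a contradiction.

It follows that the ordinary Chern character of $TM\otimes\C$ vanishes in positive degrees, and therefore so do the rational Pontryagin classes. The signature of $M$ is then zero, so $n$ is odd. This proves Theorem \ref{thm:C}. Corollary \ref{cor:D} follows, since $\mathsf F_4$ has the largest dimension among compact Lie groups of rank at most four. \qed

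\end{document}
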